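\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Three Hundred Coefficients Suffice for Umbral Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The umbral moonshine modules exist, by work of Gannon and of Duncan, Griffin and Ono.
We give a simpler proof, which treats all 23 cases together. We show by hand that if the
coefficients of the umbral McKay--Thompson series are characters up to $q^{300}$, then they
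all are. No Rademacher sums, Kloosterman sum estimates or holomorphic projections are used.
The evaluation of the initial coefficients is a machine computation, which we quote.
\end{abstract}

\section{Introduction and Statement of Results}

McKay's identity $196884=1+196883$ compares a coefficient of the $j$-function with degrees of
characters of the Monster. It led Conway and Norton \cite{CN} to attach a modular function to
each element of that group, and to predict that these functions are the graded traces on a
single module. Frenkel, Lepowsky and Meurman \cite{FLM} built the module, and Borcherds
\cite{Bor} computed its traces. Atkin, Fong and Smith \cite{Smi} had earlier taken a more
modest approach, which is to show directly that each coefficient, as a function on the group,
is a character.

Eguchi, Ooguri and Tachikawa \cite{EOT} found a similar pattern relating $M_{24}$ to a mock
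modular form, and Cheng, Duncan and Harvey \cite{UM,MUM,CDH} placed it in a family of 23.
Let $X$ be the root system of a Niemeier lattice, $m$ its Coxeter number, and $G^X$ the
automorphism group of the lattice modulo its Weyl group. To each $g\in G^X$ they attach a
vector-valued mock modular form $H^X_g=(H^X_{g,r})$ of weight $\frac12$. It is determined by
the components with $r\in I^X$. Here $I^X=\{1,2,\dots,m-1\}$ if $X$ has a component of type A,
and $I^X=\{1,3,\dots,m/2\}$ if $X$ has a component of type D and none of type A. For $E_6^4$
and $E_8^3$ the sets are $\{1,4,5\}$ and $\{1,7\}$. With $q=e^{2\pi i\tau}$, these components
have the form
\[
H^X_{g,r}(\tau)=-2\delta_{r,1}\,q^{-1/4m}+\sum_{\substack{t\ge0\\ t\in\Z-r^2/4m}}c_{g,r}(t)\,q^t .
\]
Gannon \cite{Gan} proved the following theorem for $X=A_1^{24}$, and Duncan, Griffin and Ono
\cite{DGO} proved it in general.

\begin{theorem}\label{main}
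For every Niemeier root system $X$ there is a bi-graded $G^X$-module
$\check K^X=\bigoplus_{r\in I^X}\bigoplus_t\check K^X_{r,t}$ such that
$\operatorname{tr}(g\,|\,\check K^X_{r,t})=c_{g,r}(t)$ for all $g$, $r$ and $t$.
\end{theorem}

Equivalently, each class function $c_r(t)\colon g\mapsto c_{g,r}(t)$ is a character (we count
$0$ as a character). We deduce this from the following result.

\begin{theorem}\label{finite}
Let $X$ be a Niemeier root system. If $c_r(t)$ is a character of $G^X$ for all $r\in I^X$ and
all $t\le300$, then it is a character for all $r\in I^X$ and all $t$.
\end{theorem}

\noindent{\it Two remarks.}

\smallskip\noindent 1) The hypothesis of Theorem~\ref{finite} is checked by expanding explicit
$q$-series and taking inner products with the rows of a character table. We have not repeated
this computation. For $M_{24}$, Gaberdiel, Hohenegger and Volpato \cite[\S4]{GHV} found the
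multiplicities to be non-negative integers for the first 500 coefficients. For the other groups
the check is an initial part of the {\tt sage} computation reported in \cite[\S3]{DGO}, which
runs to at least the 390th coefficient. So the proof of Theorem~\ref{main} is still computer
assisted, and it depends on that report. We use none of the arguments of \cite{Gan} or
\cite{DGO}.

\smallskip\noindent 2) As in those papers, the modules are obtained only up to isomorphism.
We do not give a natural construction.

\medskip
The division into integrality and positivity goes back to \cite{Smi}, and we keep it. For
integrality, \cite{DGO} uses holomorphic projection and a Sturm bound whose level involves all
the conjugacy classes at once. For positivity, it uses the identification of $H^X_g$ with a
Rademacher sum, which rests on a vanishing theorem for Jacobi forms of weight one \cite{CDH}.
The resulting series converge only conditionally. They are estimated by passing from Kloosterman
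sums to Sali\'e sums and adapting Gannon's effective form of a method of Hooley. Up to 1780
coefficients are then left to check.

Our main observation is that the finite check supplies the analytic estimate as well. A
character is largest at the identity, so the check gives $|c_{g,r}(t)|\le c_{e,r}(t)$ for
$t\le300$. Together with the transformation $\tau\mapsto-1/\tau$, this bounds the completion of
every $H^X_g$ away from the cusps. Given that bound, the circle method with trivial estimates
proves positivity. For integrality we work on one nilpotent subgroup at a time, and specialize a
meromorphic Jacobi form at torsion points. This gives a Sturm bound below 221 in every case.

The individual devices are not new. Our contour integral is that of Hardy, Ramanujan and
Rademacher \cite{Rad}. Bounding a series with non-negative coefficients by means of
$\tau\mapsto-1/\tau$ is the argument of Hartman, Keller and Stoica \cite{HKS}. Bounds for a form
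in terms of its first coefficients are known as quantitative Sturm bounds (see \cite{Pol}).
Brauer's theorem is used for integrality in \cite{Smi,Gan}. Torsion points are used for Sturm
bounds in \cite{RW}, and averaging over them is suggested by the order function of \cite{GPY}.

In \S\ref{sec:hmf} we recall the defining properties of the $H^X_g$ and prove three lemmas. The
theorems are proved in \S\ref{sec:proof}. The constants we need are in Appendix~\ref{sec:data}.

\section{Harmonic Maass forms and Mock modular forms}\label{sec:hmf}

Fix $X$ and omit it from the notation. Write $\tau=x+iy$, $e(z)=e^{2\pi iz}$ and
$\alpha=\pi/2m$, so that $|q^{-1/4m}|=e^{\alpha y}$. Vectors and matrices are indexed by
$0<r<m$, and $\|\cdot\|$ is the Euclidean norm. When necessary we extend them to be odd and
$2m$-periodic in each index.

\subsection{Main properties}

With $k$ running over the integers congruent to $r$ modulo $2m$, put
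\[
\theta_r=\sum_k q^{k^2/4m}e(kz),\qquad S_r=\sum_k k\,q^{k^2/4m},\qquad
R_r=\sum_k\sgn(k)\erfc\bigl(|k|\sqrt{\pi y/m}\bigr)q^{-k^2/4m}.
\]
The vector $S$ has linearly independent components, and it is modular of weight $\frac32$ for
$\SL_2(\Z)$ with a unitary multiplier. The derivative $\partial R/\partial\bar\tau$ is a constant
multiple of $y^{-1/2}\overline S$. We have
\begin{equation}\label{R}
\|R(\tau)\|\le\sum_{k\ge1}e^{-\pi k^2y/2m}\le\sqrt{m/2y},\qquad\quad R_r(iy)\ge0\quad(0<r<m).
\end{equation}
The first estimate follows from $\erfc(u)\le e^{-u^2}$. The second holds because the series
alternates and $\erfc(u)e^{u^2/2}$ is decreasing.

Let $Z$ be the subgroup of $G$ that fixes each simple component of $X$, and let $n_g$ be the
order of $g$ in $G/Z$. The following properties belong to the construction of the series in
\cite[\S4]{UM} and \cite[\S\S4--5]{MUM}, as amended for $A_8^3$ in \cite[\S2]{CDH}. The explicit
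formulas and group data are collected in the appendices of \cite{DGO}.

\begin{enumerate}
\item[(a)] The coefficients of $H_g$ are rational, with bounded denominators. If $r\notin I$,
then either $H_{g,r}=0$ for all $g$, or $H_{g,r}=\epsilon(g)H_{g,r'}$ for some $r'\in I$ and some
homomorphism $\epsilon\colon G\to\{\pm1\}$. The components with a pole are those with $r\in P$,
where $P=\{1\}$, $\{1,m-1\}$, $\{1,7\}$, $\{1,11,19,29\}$ in the four cases of the definition of $I$.

\item[(b)] The shadow of $H_g$ is $\Omega_gS$, and its completion is $F_g=H_g+\Omega_gR$. The
matrix $\Omega_g$ is symmetric, and each entry is an integer-valued character of $G$. The
$(r,s)$ entry vanishes unless $r^2\equiv s^2\pmod{4m}$.

\item[(c)] The function $\sum_{r\bmod 2m}F_{g,r}\theta_r$ transforms as a Jacobi form of weight
$1$ and index $m$ for $\Gamma_0(N_g)$, where $N_g$ divides the square of the order of $g$. The
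vector $F_g$ is modular of weight $\frac12$ for $\Gamma_0(n_g)$, and it is bounded at the cusps
of $\Gamma_0(n_g)$ other than $\infty$. Its multiplier is unitary, except for the classes
singled out in (d).

\item[(d)] We have $|Z|\le3$. If $Z=\langle\zeta\rangle$ has order $2$, then
$H_{\zeta g,r}=(-1)^{r+1}H_{g,r}$. If it has order $3$, then $X=D_4^6$, the elements $\zeta$ and
$\zeta^2$ are conjugate, $H_{\zeta g,r}=H_{g,r}$ for $r\ne3$, and
$H_{g,3}+H_{\zeta g,3}+H_{\zeta^2g,3}=0$. In this case the series for the classes $3A$, $6A$,
$12A$, $15AB$ are those for $1A$, $2A$, $4A$, $5A$ with the third component multiplied by
$-\frac12$. We call the former classes {\em exceptional}.
\end{enumerate}

Write $a_g$ for the coefficient of $q^{-1/4m}$ in $H_g$, and put $\nu=|P|$ and
$\rho=\|a_g\|=2\sqrt\nu$. Let $\omega$ be the bound for the row sums of $\Omega_e$ given in
Table~\ref{tab}. By (b), it bounds the operator norm of every $\Omega_g$.

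For $g=e$, property (c) and the transformation law of the $\theta_r$ \cite[\S5]{EZ} give
\begin{equation}\label{S}
F_e(-1/\tau)=-\sqrt{\tau/i}\;QF_e(\tau),\qquad Q_{rs}=\sqrt{2/m}\,\sin(\pi rs/m).
\end{equation}
The matrix $Q$ is symmetric and orthogonal. Put $\kappa=-Qa_e$, so that
$\kappa_r=2\sqrt{2/m}\sum_{s\in P}\sin(\pi rs/m)$. Inspection of the four sets $P$ shows that
\begin{equation}\label{kappa}
\kappa_r\ge0\quad(0<r<m),\qquad\quad\kappa_r\ge2\nu\sqrt{2/m}\,\sin(\pi/m)\quad(r\in I).
\end{equation}

\subsection{A Sturm bound for weight $\frac12$ mock modular forms}

We use Sturm's theorem \cite{Stu} in the following form. Let $\mu$ be the index of $\Gamma_0(N)$
in $\SL_2(\Z)$, and let $\mathfrak p$ be a prime of a number field. If $f\in M_k(\Gamma_0(N))$
has $\mathfrak p$-integral coefficients and $f\not\equiv0\pmod{\mathfrak p}$, then $f$ vanishes
modulo $\mathfrak p$ to order at most $k\mu/12$.

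We also use the indefinite theta series
\[
A_{r,s}(\tau,z)=\frac12\sum_{\substack{l\equiv r\ (2m)\\ k\equiv s\ (2m)}}
\Bigl(\sgn(k)-\sgn\bigl(k+l+2m\im(z)/y\bigr)\Bigr)q^{(l^2-k^2)/4m}e(lz).
\]
The terms with $k+l=j$ form a geometric series with ratio $(q^je(2mz))^{\pm1}$. Summing these
series continues $A_{r,s}$ meromorphically in $z$, with poles only where $2mz\in\Z\tau+\Z$. By
Zwegers' theorem \cite[Ch.~2]{Zwe}, the completions $\hat A_{r,s}=A_{r,s}-\frac12R_s\theta_r$
transform under the full Jacobi group as the products $\theta_r(\tau,z)W_s(\tau)$ would, if
$\sum_sW_s\theta_s$ were a Jacobi form of weight $1$ and index $m$.

\begin{lemma}\label{sturm}
Let $h=\sum_gb_gH_g$, where $b_g\in\Q$ and $N_g\mid N$ whenever $b_g\ne0$. Suppose that
$\Omega=\sum_gb_g\Omega_g$ is an integer matrix, and that the coefficients of $q^t$ in $h$ are
integers for $t\le t_0:=\mu(m+3)/12m$. Then all the coefficients of $h$ are integers.
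\end{lemma}

\begin{proof}
Suppose not. Multiply $h$ by the least common denominator of its coefficients, and let $p$ be a
prime dividing that denominator. Now $h$ is integral and non-zero modulo $p$, while $\Omega$ and
all the coefficients with $t\le t_0$ vanish modulo $p$.

Put $\hat h=h+\Omega R$. With $r$ and $s$ running modulo $2m$, define
\[
\psi=\sum_rh_r\theta_r+\sum_{r,s}\Omega_{rs}A_{r,s}
=\sum_r\hat h_r\theta_r+\sum_{r,s}\Omega_{rs}\hat A_{r,s}.
\]
By (c), the shadow $\Omega S$ has the same multiplier on $\Gamma_0(N)$ as $S$. Since the
components of $S$ are independent, $\Omega$ commutes with that multiplier. So the second
expression transforms with weight $1$ and index $m$ under $\Gamma_0(N)$, and the first shows
that $\psi$ is meromorphic.

Let $\ell\nmid2mp$ be a large prime, and let $\mathfrak p$ lie over $p$ in $\Q(e(1/\ell))$. For
the $\ell^2-1$ non-zero pairs $(u,v)$ with $u,v\in\{0,\frac1\ell,\dots,\frac{\ell-1}\ell\}$, put
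\[
\psi_{u,v}(\tau)=q^{mu^2}\psi(\tau,u\tau+v).
\]
These functions are holomorphic, and the weight $1$ action of $\Gamma_0(N)$ permutes them up to
$\ell^2$-th roots of unity (cf.\ \cite[Theorem 1.3]{EZ}). The same specialization of $A_{r,s}$
has exponents $((l+2mu)^2-k^2)/4m\ge0$. For $s\not\equiv0$ its coefficients are
$\mathfrak p$-integral, because the only denominator is $1-e(2mv)$, which occurs when $u=0$ and
divides $\ell$. Thus the specializations of all the $\theta_r$ and $\hat A_{r,s}$ are bounded at
$\infty$, and hence at every cusp. By (c), each $\psi_{u,v}$ is therefore $O(e^{\alpha y})$ at
every cusp.

Write $\sum_rh_r\theta_r=\sum_{n,l}C(n,l)q^ne(lz)$. Modulo $p$ this is non-zero, and it is
supported on $n>t_0+l^2/4m$. As $p\mid\Omega$, we have
\[
\psi_{u,v}\equiv\sum_{n,l}C(n,l)\,e(lv)\,q^{\,n+lu+mu^2}\pmod{\mathfrak p},
\]
and every exponent that survives exceeds $t_0$. We claim that this reduction is non-zero when
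$\ell$ is large. For $u=0$, the first non-zero coefficient $\sum_lC(n,l)Y^l$ modulo $p$ has
finitely many roots, whereas $e(v)$ has order $\ell$ modulo $\mathfrak p$. For $u\ne0$, the pairs
$(n,l)$ in the support that minimize $n+lu$ have $|l|$ bounded independently of $u$ and $\ell$,
because $n>l^2/4m$. Any two of them have $l\equiv l'\pmod\ell$, so for large $\ell$ there is only
one. This proves the claim.

Let $J=\ell^2(\ell^2-1)$, and let $\Delta=q-24q^2+\cdots$ be the discriminant form. Then
\[
\Delta^J\prod_{u,v}\psi_{u,v}^{\,4m\ell^2}\in M_{(4m+12)J}(\Gamma_0(N)).
\]
Modulo $\mathfrak p$ this form is non-zero, and it vanishes to order greater than
$4mJt_0=(4m+12)J\mu/12$. This contradicts Sturm's theorem.
\end{proof}

\subsection{Estimates for coefficients}

Let $\mathcal C$ be the set of $\tau$ with $\im\gamma\tau\le1$ for all $\gamma\in\SL_2(\Z)$. Its
complement is the disjoint union of the half-plane $y>1$ and the open Ford discs. Let $L$ be as
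in Table~\ref{tab}.

\begin{lemma}\label{cover}
Let $n=n_g$. Every $\tau\in\mathcal C$ is $\Gamma_0(n)$-equivalent to a point with $1/L\le y\le1$.
\end{lemma}

\begin{proof}
The lattice $\Lambda=(\Z\tau+\Z)/\sqrt y$ has covolume $1$, and its non-zero vectors have length
at least $1$. We need a vector $v\in\Lambda_n=(n\Z\tau+\Z)/\sqrt y$ that is primitive in
$\Lambda$ and has $|v|^2\le L$. A primitive vector of $\Lambda_n$ can be divisible in $\Lambda$
only by primes dividing $n$.

Let $v_1$ be a shortest vector of $\Lambda_n$, so that $s=|v_1|^2\le2n/\sqrt3\le L$. If $v_1$ is
primitive in $\Lambda$, we are done. Otherwise $s\ge p^2$, where $p$ is the least prime factor of
$n$, and so $n$ is composite. Complete $v_1$ to a basis $v_1,v_2$ of $\Lambda_n$ in which both
$|v_2|^2$ and $|v_2-v_1|^2$ are at most $n^2/s+s$. Any two of $v_1$, $v_2$, $v_2-v_1$ generate
$\Lambda_n$, so no prime divides two of them in $\Lambda$. As $n$ has at most two prime factors,
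one of $v_2$, $v_2-v_1$ is primitive in $\Lambda$. By convexity in $s$,
\[
n^2/s+s\le\max\bigl((n/p)^2+p^2,\ 2.03\,n\bigr),
\]
and this is at most $L$ for each composite $n$ in Table~\ref{tab}.
\end{proof}

For non-exceptional $g$, the function $y^{1/4}\|F_g(\tau)\|$ is $\Gamma_0(n_g)$-invariant by (c),
so it is bounded on $\mathcal C$. Let $M$ be the supremum of these functions on $\mathcal C$, and put
\[
B=M+2\rho e^\alpha+\omega\sqrt{2m},\qquad\lambda=2\pi\sqrt{t/m},\qquad
\varepsilon(t)=1.3\,\rho\,e^{\lambda/2}+6B\sqrt t.
\]

\begin{lemma}\label{circle}
For $t\ge300$ and $0<r<m$ we have
\[
\bigl|c_{e,r}(t)-\kappa_r\sqrt{2/t}\,\sinh\lambda\bigr|\le\varepsilon(t),\qquad\quad
|c_{g,r}(t)|\le\varepsilon(t)\quad(g\notin Z).
\]
\end{lemma}

\begin{proof}
By (d) we may assume that $g$ is not exceptional. Take $y=1/4\pi t$, so that
$|e(-t\tau)|=e^{1/2}$. The term $\Omega_gR$ involves only negative powers of $q$, so
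\[
c_{g,r}(t)=\int F_{g,r}(\tau)e(-t\tau)\,dx
\]
over any horizontal segment of length one at height $y$. Choose a segment that contains $iy$ and
has its ends in $\mathcal C$. It crosses the Ford disc at $-d/c$ only if $c<y^{-1/2}$, and it
crosses at most $c$ discs for each $c$.

Consider such a disc $\{\im\gamma\tau>1\}$, where $\gamma$ has bottom row $(c,d)$. Write
$F_g(\tau)=(c\tau+d)^{-1/2}F^\gamma(\gamma\tau)$. By (b), (c) and the modularity of $S$,
\[
F^\gamma=a^\gamma q^{-1/4m}+\Omega_gUR+f,
\]
where $U$ is unitary and $f$ is holomorphic and bounded in the half-plane $\im\ge1$. Here
$\|a^\gamma\|=\rho$ if $n_g\mid c$, and $a^\gamma=0$ otherwise. On the line $\im=1$ we have
$\|F^\gamma\|\le M$, and so $\|f\|\le M+\rho e^\alpha+\omega\sqrt{m/2}$ by \eqref{R}. The maximum
principle extends this bound to the half-plane, where we obtain
\[
\|F^\gamma-a^\gamma q^{-1/4m}\|\le B-\rho e^\alpha .
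\]
In the disc $|c\tau+d|^{-1/2}\le y^{-1/2}$, and on $\mathcal C$ we have $\|F_g\|\le My^{-1/4}$.
Therefore everything other than the polar terms contributes at most
\begin{equation}\label{e1}
(B-\rho e^\alpha)\,e^{1/2}y^{-1/2}.
\end{equation}

In the polar term of the disc, substitute $\tau=-d/c+iw/c^2$. Its contribution is a number of
modulus one times
\[
a^\gamma_r\,c^{-3/2}\,\frac1i\int w^{-1/2}\exp\bigl(\alpha/w+2\pi tw/c^2\bigr)\,dw,
\]
taken upwards along the chord $\re w=c^2y$ of the circle $\re(1/w)=1$. By Cauchy's theorem this
is the integral over the whole circle, less the two arcs that join the chord to $0$. On those
arcs the exponential is at most $e^{\alpha+1/2}$ in modulus. We also have $|w|=\sin\phi\le c\sqrt y$
there, where $\phi$ is arc length from $0$, so $\int|w|^{-1/2}|dw|\le2\pi(c^2y)^{1/4}$. The arcs
of all the discs together contribute at most
\begin{equation}\label{e2}
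\sum_{c<y^{-1/2}}c\cdot\rho\,c^{-3/2}e^{\alpha+1/2}\cdot2\pi(c^2y)^{1/4}
\le2\pi\rho\,e^{\alpha+1/2}y^{-1/4}\le\rho\,e^{\alpha+1/2}y^{-1/2},
\end{equation}
since $y^{-1/4}>2\pi$. The sum of \eqref{e1} and \eqref{e2} is $B\sqrt{4\pi et}\le6B\sqrt t$.

On the whole circle, put $s=1/w$, expand in powers of $t$, and apply Hankel's formula
$\frac1{2\pi i}\int_{(1)}s^{-j}e^{\alpha s}ds=\alpha^{j-1}/\Gamma(j)$. The result is
$a^\gamma_r\sqrt{2/ct}\,\sinh(\lambda/c)$. The disc with $c=1$ has a polar term only for $g\in Z$,
and for $g=e$ it contributes $\kappa_r\sqrt{2/t}\,\sinh\lambda$ by \eqref{S}. For $c\ge2$,
convexity gives $\sinh(\lambda/c)\le e^{\lambda/2}/c$. These discs contribute at most
\[
\rho\sqrt{2/t}\;e^{\lambda/2}\sum_{c<y^{-1/2}}c^{-1/2}
\le2\sqrt2\,(4\pi/t)^{1/4}\rho\,e^{\lambda/2}\le1.3\,\rho\,e^{\lambda/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

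We first prove Theorem~\ref{finite}, so assume its hypothesis. By (a), the hypothesis then holds
for all $0<r<m$, and the polar coefficients are virtual characters. So far we know only that $B$
is finite. The next lemma uses the hypothesis to bound it.

\begin{lemma}\label{boot}
We have $B\le B_0:=2.1\,L^{1/4}\sqrt m\,(\rho e^{\alpha L}+\omega)$.
\end{lemma}

\begin{proof}
With $t$ running over the exponents of the $r$-th component, put
\[
V(y)=\sum_{0<r<m}\ \sum_{t\ge0}c_{e,r}(t)e^{-2\pi ty},\qquad
T(y)=\sum_{0<r<m}\ \sum_{t>300}\varepsilon(t)e^{-2\pi ty}.
\]
For $t\le300$ the hypothesis gives $|c_{g,r}(t)|\le c_{e,r}(t)$. For $t>300$,
Lemma~\ref{circle} and \eqref{kappa} give $c_{e,r}(t)\ge-\varepsilon(t)$. It follows that
$|c_{g,r}(t)|\le c_{e,r}(t)+2\varepsilon(t)$, by Lemma~\ref{circle} if $g\notin Z$ and by (d) if
$g\in Z$. Hence
\begin{equation}\label{b1}
\|F_g(\tau)\|\le\rho e^{\alpha y}+V(y)+2T(y)+\omega\sqrt{m/2y}.
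\end{equation}

To bound $V$, let $\mathbf 1=(1,\dots,1)$ and $\beta=Q\mathbf 1$. Then $\|\beta\|\le\sqrt m$.
Also $\beta_r\ge0$, since $\beta_r$ is $\sqrt{2/m}\,\cot(\pi r/2m)$ for odd $r$ and $0$ for even
$r$. By \eqref{S},
\[
\langle F_e(iy),\mathbf 1\rangle=-y^{-1/2}\langle F_e(i/y),\beta\rangle.
\]
On the imaginary axis $\Omega_eR$ has non-negative entries, by (b) and \eqref{R}. So the left
side is at least $V(y)-2\nu e^{\alpha y}$. For the same reason, and by the lower bounds on
$c_{e,r}(t)$ above, $\langle F_e(i/y),\beta\rangle\ge-\sqrt m\,(\rho e^{\alpha/y}+T(1/y))$. Since
$\nu\le\rho$, we get
\begin{equation}\label{b2}
V(y)\le2\rho e^{\alpha y}+\sqrt{m/y}\,\bigl(\rho e^{\alpha/y}+T(1/y)\bigr).
\end{equation}

By Lemma~\ref{cover}, we may compute $M$ on the strip $1/L\le y\le1$. Put $C=L^{1/4}\sqrt m$.
Then \eqref{b1} and \eqref{b2} give
\[
B\le5\rho e^\alpha+C\rho e^{\alpha L}+\omega\bigl(C/\sqrt2+\sqrt{2m}\bigr)+(C+2)\,T(1/L).
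\]
In every row of Table~\ref{tab} we have $5e^\alpha\le Ce^{\alpha L}$, $2\le L\le58$ and $m\le46$.
Therefore
\begin{equation}\label{b3}
B\le2C(\rho e^{\alpha L}+\omega)+21\,T(1/L).
\end{equation}

We may assume that $B\ge\rho e^{\alpha L/2}$, as otherwise there is nothing to prove. The
inequality of the means gives $\lambda/2\le\pi t/L+\alpha L/2$. So for $t>300$ we have
$\varepsilon(t)\le B(1.3\,e^{\pi t/L}+6\sqrt t)\le2Be^{\pi t/L}$, and
\[
T(1/L)\le90B\sum_{j\ge300}e^{-\pi j/58}\le2\cdot10^{-4}B.
\]
Substituting this in \eqref{b3} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
We show first that each $c_r(t)$ is a virtual character. By Brauer's theorem
\cite[\S11.1]{Ser}, it suffices to prove this after restriction to each nilpotent subgroup $E$.
The exponent $o$ of $E$ is the order of one of its elements, and no element of an umbral group
has order above 23. By (c), $N_g$ divides $N=o^2$ for all $g\in E$. The index of $\Gamma_0(N)$ is
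$\mu\le2o^2\le1058$, and so $t_0\le5\mu/24<221$.

Let $\chi$ be an irreducible character of $E$, and let $\varphi\colon\mathbb C\to\Q$ be a
$\Q$-linear map with $\varphi(1)\in\Z$. Put
\[
h=\sum_{g\in E}\varphi\bigl(\overline{\chi(g)}/|E|\bigr)H_g.
\]
The coefficient of $q^t$ in $h_r$ is $\varphi(\langle c_r(t),\chi\rangle_E)$. By (b) and the
hypothesis, Lemma~\ref{sturm} applies, so this number is an integer for all $t$. Since $\varphi$
is arbitrary, $\langle c_r(t),\chi\rangle_E$ is an integer, as required.

It remains to show that $\langle c_r(t),\chi\rangle\ge0$ for $r\in I$, $t>300$ and each
irreducible character $\chi$ of $G$. We claim that
\begin{equation}\label{goal}
\frac{4\nu\sin(\pi/m)}{\sqrt{mt}}\,\sinh\lambda\ \ge\
|G|\,\bigl(2.6\sqrt\nu\,e^{\lambda/2}+6B_0\sqrt t\bigr)\qquad(t\ge300).
\end{equation}
The functions $\lambda e^{\lambda/2}/\sinh\lambda$ and $\lambda^2/\sinh\lambda$ decrease for
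$\lambda\ge2$, so it suffices to take $t=300$. That case is checked in Table~\ref{tab}. By
\eqref{kappa}, \eqref{goal} and Lemmas~\ref{circle} and~\ref{boot},
\[
c_{e,r}(t)\ge(|G|-1)\,\varepsilon(t)\ge\sum_{g\notin Z}|c_{g,r}(t)|.
\]

Finally we deal with $Z$. As $Z$ is normal, it acts on the representation of $\chi$ either
trivially or without non-zero fixed vectors. Summing over cosets of $Z$ and using (d), we see
that $\langle c_r(t),\chi\rangle=0$ unless $\chi$ and $c_r(t)$ are of the same type. This means
that, for $\zeta\in Z\setminus\{e\}$, there is one factor $\eta\in\{1,-1,-\frac12\}$ with
$\chi(\zeta)=\eta\,\chi(e)$ and $c_{\zeta,r}(t)=\eta\,c_{e,r}(t)$. In that case these elements
contribute non-negatively to the inner product, and so
\[
|G|\,\langle c_r(t),\chi\rangle\ge\chi(e)\Bigl(c_{e,r}(t)-\sum_{g\notin Z}|c_{g,r}(t)|\Bigr)\ge0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
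The computations quoted in the first remark of \S1 verify the hypothesis of
Theorem~\ref{finite} for every $X$. Take $\check K^X_{r,t}$ to be a module with character $c_r(t)$.
\end{proof}

\begin{remark}
The inequality \eqref{goal} is tightest for $X=D_{24}$. We have chosen simple estimates rather
than the smallest possible cutoff.
\end{remark}

\appendix
\section{Numerical Data}\label{sec:data}

In Table~\ref{tab} the root systems are grouped by Coxeter number. The values of $n_g$ and $|G|$,
and the row sums of $\Omega_e$, are read from \cite{MUM}, or from Appendices A and B.2 of \cite{DGO}.

The last two columns give a lower bound for the left side of \eqref{goal} and an upper bound for
the bracket on its right side, at $t=300$. In the last row $\nu=2$. In the others we take $\nu=1$,
which is the worst case, as one sees on dividing \eqref{goal} by $\nu$. The bound for $B_0$ holds
for every $m$ in the row. Once it is substituted, the ratio of the two sides of \eqref{goal}
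decreases with $m$, so the last two columns are evaluated at the largest $m$ in the row.

\begin{table}[ht]
\centering\small
\caption{Constants for the 23 Niemeier root systems}\label{tab}
\medskip
\begin{tabular}{c|ccccccc}
$m$ & $n_g$ & $|G|\le$ & $\omega$ & $L$ & $B_0\le$ & left side $\ge$ & bracket $\le$\\ \hline
$2$ & $\le15$, $21$, $23$ & $2.5\cdot10^8$ & $24$ & $58$ & $10^{21}$ & $2\cdot10^{32}$ & $1.1\cdot10^{23}$\\
$3$--$6$ & $\le11$ & $190080$ & $12$ & $29$ & $10^{8}$ & $4\cdot10^{17}$ & $3\cdot10^{10}$\\
$7$--$12$ & $\le4$ & $48$ & $12$ & $9$ & $350$ & $3\cdot10^{11}$ & $2\cdot10^{7}$\\
$13$--$30$ & $\le3$ & $6$ & $12$ & $4$ & $250$ & $9\cdot10^{5}$ & $8\cdot10^{4}$\\
$46$ & $1$ & $1$ & $2$ & $2$ & $86$ & $21600$ & $20200$
\end{tabular}
\end{table}

\end{document}
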